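\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{externaltheorem}{Theorem}
\renewcommand{\theexternaltheorem}{\Alph{externaltheorem}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fract}[1]{\langle #1 \rangle}

\title{Short proofs for an Erd\H{o}s similarity problem in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Mooroogen, and Yip proved that if the integer parts of a real sequence have positive upper Banach density, then some set with measure at least $1-\epsilon$ in every unit interval contains no affine copy of the sequence. We give a proof of about a page that uses only the pigeonhole principle and the definition of density. The set is an intersection of two periodic sets. The same argument strengthens their extension of the theorems of Amice, Kahane, and Haight from countability to local finiteness. We also shorten Yip's recent proof that an avoiding set exists for every unbounded sequence.
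\end{abstract}

\maketitle

\section{Introduction}

A set of real numbers with positive Lebesgue measure contains an \textit{affine copy} $xA+t$, where $x\neq 0$ and $t\in\R$, of every finite set $A$. The \textit{Erd\H{o}s similarity problem} \cite{Erdos74} asks whether any infinite set $A$ is unavoidable in this sense. It is open in general, although the case of geometric progressions has recently been announced \cite{OpenAI26,IY26}. Earlier work is surveyed in \cite{JLM25}.

We are concerned with a version for unbounded patterns. Given $\epsilon\in(0,1]$, call a measurable set $S\subseteq\R$ \textit{$(1-\epsilon)$-large} if $|S\cap I|\geq 1-\epsilon$ for each interval $I$ of length $1$. Bradford, Kohut, and Mooroogen \cite{BKM23} built such sets with no infinite arithmetic progression. Kolountzakis and Papageorgiou \cite{KP25} extended this to separated sequences of sub-exponential growth and raised the general question.

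\begin{question}\label{q:large}
Given a sequence $a_n\to\infty$ and $\epsilon\in(0,1]$, is there always a $(1-\epsilon)$-large set containing no affine copy of $\{a_n\}$?
\end{question}

Gao, Mooroogen, and Yip treated a class that includes sequences of arbitrarily fast growth. For $B\subseteq\R$ and $n\in\N$, let $M_B(n)$ be the largest number of elements of $\{\lfloor b\rfloor:b\in B\}$ that lie among $n$ consecutive integers. The \textit{upper Banach density} of the integer parts of $B$ is then
\[
d^*(B)=\limsup_{n\to\infty}\frac{M_B(n)}{n}.
\]
The following is their main result \cite[Theorem 1.5]{GMY25}.

\begin{externaltheorem}[Gao--Mooroogen--Yip]\label{th:GMY}
If $\{a_n\}$ is an increasing real sequence with $d^*(\{a_n\})>0$, then for every $\epsilon\in(0,1]$ some $(1-\epsilon)$-large set contains no affine copy of $\{a_n\}$.
\end{externaltheorem}

Their proof estimates the overlap of two thickened arithmetic progressions by means of the discrepancy of an irrational rotation, and inserts this estimate into the Chung--Erd\H{o}s inequality. Yip \cite[Theorem 1.2]{Yip26} has since answered Question~\ref{q:large} completely, which gives a second proof of Theorem~\ref{th:GMY}.

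\begin{externaltheorem}[Yip]\label{th:Yip}
If $A\subseteq\R$ is unbounded, then for every $\epsilon\in(0,1]$ some $(1-\epsilon)$-large set contains no affine copy of $A$.
\end{externaltheorem}

Yip handles a compact range of parameters $(x,t)$ by a quantitative random construction, and then repeats the construction inductively over larger and larger ranges. He also gives a deterministic version, which uses the Erd\H{o}s--Tur\'an--Koksma inequality.

Our main purpose is to prove Theorem~\ref{th:GMY} by counting alone, with no equidistribution, probability, or inductive construction. We obtain it in the following explicit form.

\begin{thm}\label{th:main}
Let $\{a_n\}$ be a real sequence with $d^*(\{a_n\})>0$, and let $\epsilon\in(0,1]$. For all but countably many $\theta\in(1,2)$, the set
\[
S=\{y\in\R:\fract{y}\geq\epsilon/3\text{ and }\fract{y/\theta}\geq\epsilon/3\}
\]
is $(1-\epsilon)$-large and contains no affine copy of $\{a_n\}$.
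\end{thm}

The shape of $S$ is taken from \cite{GMY25}, and so is the reduction to showing that few dilates of the sequence omit an interval modulo $1$. The saving is in the proof of this last fact, which takes up most of the argument in \cite{GMY25}. We prove it in a stronger form.

\begin{thm}\label{th:finite}
Let $\{a_n\}$ be a real sequence with $d^*(\{a_n\})>0$, let $\{c_n\}$ be any real sequence, and let $\delta\in(0,1)$. Then
\[
X=\{x\in\R:\text{there is $t\in\R$ such that }\fract{xa_n+c_n+t}\geq\delta\text{ for all }n\in\N\}
\]
has only finitely many points in each bounded interval.
\end{thm}

The idea is to rule out accumulation points directly. Given $x_0$, we pass to a subsequence of positive density on which $x_0a_n+c_n$ is nearly constant modulo $1$. A point $x\in X$ very close to $x_0$ would force this subsequence to miss a fixed fraction of every period of length $1/|x-x_0|$. A set of positive upper Banach density cannot have such gaps at arbitrarily large scales.

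Theorem~\ref{th:finite} has the following consequence, in which \cite[Theorem 1.7]{GMY25} obtains countability.

\begin{cor}\label{cor:intervals}
Let $\{a_n\}$ be a real sequence with $d^*(\{a_n\})>0$, and let $\{\Delta_n\}$ be intervals of a common positive length. Then each bounded interval contains only finitely many $x$ such that $a_nx\notin\Delta_n\pmod 1$ for all $n$.
\end{cor}

For integer sequences and a single interval, this finiteness is due to Amice \cite{A64} and Kahane \cite{K64}. Haight \cite{H88} proved countability for real sequences under the stronger hypothesis of positive upper asymptotic density. We rely on \cite{GMY25} for the account of these three papers, and we claim no priority over them for the method.

Finally, if one does not require $S$ to have the form above, the density hypothesis can be dropped at little cost. In Section~\ref{sec:unbounded} we give a short proof of Theorem~\ref{th:Yip}. Its mechanism is Yip's, but it needs neither his quantitative local lemma nor the induction. That section and the proof of Theorem~\ref{th:main} are independent of each other.

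\medskip

\textbf{Notation.} We write $\lfloor y\rfloor$ and $\lceil y\rceil$ for the floor and ceiling of $y$, and $\fract{y}=y-\lfloor y\rfloor$ for its fractional part. Note that $\fract{y+z}\leq\fract{y}+\fract{z}$. The Lebesgue measure of a set $E$ is $|E|$, and $\N=\{1,2,\ldots\}$.

\medskip

\textbf{Outline of the paper.} Section~\ref{sec:tool} reduces Theorem~\ref{th:main} to a countability statement. Section~\ref{sec:density} proves Theorem~\ref{th:finite} and deduces Theorem~\ref{th:main} and Corollary~\ref{cor:intervals}. Section~\ref{sec:unbounded} proves Theorem~\ref{th:Yip}.

\section{Building a large set from two periodic sets}\label{sec:tool}

The next lemma is a form of \cite[Lemma 2.1]{GMY25}, which in turn extends \cite[Proposition 3.2]{BKM23}. We include its proof.

\begin{lem}\label{lem:two}
Let $A\subseteq\R$ and $\delta\in(0,1/3]$. Put
\[
T=\{y\in\R:\fract{y}\geq\delta\},\qquad X=\{x\in\R:xA+t\subseteq T\text{ for some }t\in\R\}.
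\]
If $\theta\in(1,2)$ is not a quotient of two elements of $X$, then $T\cap\theta T$ is $(1-3\delta)$-large and contains no affine copy of $A$.
\end{lem}

\begin{proof}
A unit interval $I$ fits inside one period of $T$ and inside one period of $\theta T$. Hence $|I\setminus(T\cap\theta T)|\leq\delta+\theta\delta\leq3\delta$. If $xA+t\subseteq T\cap\theta T$ with $x\neq0$, then both $x$ and $x/\theta$ belong to $X$. Their quotient is $\theta$, contrary to the hypothesis.
\end{proof}

\section{Avoiding sequences of positive upper Banach density}\label{sec:density}

We first show that all sufficiently small dilates of a set of positive density meet every interval of a given length modulo $1$. The proof uses the familiar fact that no long interval can have density much above $d^*(B)$; see \cite[Section 2.2]{LM16} for another use of it.

\begin{lem}\label{lem:small}
Let $B\subseteq\R$ satisfy $d^*(B)>0$, and let $\eta\in(0,1)$. There is $r>0$ such that, whenever $0<|u|<r$ and $s\in\R$, some $b\in B$ satisfies $\fract{ub+s}<\eta$.
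\end{lem}

\begin{proof}
Suppose that $u\neq0$ and $\fract{ub+s}\geq\eta$ for all $b\in B$. Put $p=1/|u|$. Then $B$ is covered by the translates $J+kp$, $k\in\Z$, of a closed interval $J$ of length $(1-\eta)p$. The integer parts of the points of one translate lie among $m=\lceil(1-\eta)p\rceil+1$ consecutive integers, and an interval of length $n$ meets at most $n/p+2$ translates. Therefore $M_B(n)\leq(n/p+2)M_B(m)$ for all $n$. Dividing by $n$ and letting $n\to\infty$ gives
\begin{equation}\label{eq:gap}
d^*(B)\leq\frac{m}{p}\cdot\frac{M_B(m)}{m}.
\end{equation}
The right-hand side depends only on $p$. As $p\to\infty$, we have $m\to\infty$ and $m/p\to1-\eta$, so its upper limit is at most $(1-\eta)d^*(B)<d^*(B)$. Thus \eqref{eq:gap} is false for all large $p$, that is, for all small $|u|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
It is enough to show that no $x_0\in\R$ is an accumulation point of $X$. Fix $x_0$ and an integer $q\geq2/\delta$. The sets
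\[
B_j=\{a_n:\fract{x_0a_n+c_n-j/q}<1/q\},\qquad 0\leq j<q,
\]
cover $\{a_n\}$. Since $M_{B\cup C}\leq M_B+M_C$, there is $j$ with $d^*(B_j)>0$. Let $r$ be given by Lemma~\ref{lem:small} for $B=B_j$ and $\eta=1/q$.

Let $0<|x-x_0|<r$ and $t\in\R$. By the definition of $B_j$ and the lemma, applied with $u=x-x_0$ and $s=t+j/q$, there is $n$ such that
\[
\fract{x_0a_n+c_n-j/q}<1/q\qquad\text{and}\qquad\fract{(x-x_0)a_n+t+j/q}<1/q.
\]
Adding these gives $\fract{xa_n+c_n+t}<2/q\leq\delta$. As $t$ was arbitrary, $x\notin X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $A=\{a_n\}$ and $\delta=\epsilon/3$ in Lemma~\ref{lem:two}, so that $T\cap\theta T=S$. The set $X$ there is countable, by Theorem~\ref{th:finite} with $c_n=0$. Its elements therefore have only countably many quotients, and the lemma applies to every other $\theta\in(1,2)$.
\end{proof}

This completes the proof of Theorem~\ref{th:GMY}. The corollary is equally immediate.

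\begin{proof}[Proof of Corollary~\ref{cor:intervals}]
Choose $\delta\in(0,1)$ smaller than the common length, and choose $c_n$ with $[-c_n,-c_n+\delta)\subseteq\Delta_n$. If $a_nx\notin\Delta_n\pmod1$ for all $n$, then $\fract{xa_n+c_n}\geq\delta$ for all $n$. Now apply Theorem~\ref{th:finite}.
\end{proof}

\begin{rem}
The set $X$ in Theorem~\ref{th:finite} can be infinite: when $a_n=n$ and $c_n=0$, it contains $\Z$. Also, for $\epsilon<1$ the number $\theta$ in Theorem~\ref{th:main} must depend on the sequence. Indeed, every $(1-\epsilon)$-large set contains a sequence with $\lfloor a_n\rfloor=n$.
\end{rem}

\section{Avoiding arbitrary unbounded sets}\label{sec:unbounded}

The ingredients of this section come from the proof of \cite[Lemma 2.1]{Yip26}. One fixes a base point of $A$. Around each of several distant points of $A$, one removes randomly shifted periodic gaps, with frequency inversely proportional to the distance from the base point. One then deletes the positions of the base point for which these gaps might be missed. A deletion of this kind also appears in \cite{K97,KP25}.

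Yip takes a new base point for each compact range of parameters and estimates the measure deleted each time. We keep one base point throughout. The set to be deleted is then null, and no estimate is needed. Yip obtains further properties of $S$, for example that it is closed and that $|S\cap[y,y+1]|\to1$ as $|y|\to\infty$; we do not reprove these.

\begin{proof}[Proof of Theorem~\ref{th:Yip}]
After translating and reflecting $A$, we may assume that $0\in A$ and $\sup A=\infty$. Choose positive $b_1,b_2,\ldots\in A$ with $b_{n+1}/(n+1)>nb_n+1$, and put
\[
R_n=\{y\in\R:b_n/n\leq|y|\leq nb_n\}.
\]
A unit interval meets at most one $R_n$. Moreover, for any $x\neq0$ and $t\in\R$, we have $xb_n+t\in R_n$ for all large $n$.

Fix an integer $N\geq4/\epsilon$ and cut $\N$ into consecutive blocks of $N$ integers. For $n$ in the $k$th block, put $\omega_n=b_{kN}/b_n\geq1$. Let $\phi_1,\phi_2,\ldots$ be independent and uniform on $[0,1)$. Say that a block is \textit{spread at $t$} if each interval $[j/N,(j+1)/N)$, $0\leq j<N$, contains $\fract{\omega_nt+\phi_n}$ for some $n$ in the block. For fixed $t$, the blocks are spread at $t$ independently, each with probability $N!/N^N$, so almost surely infinitely many of them are. By Fubini's theorem we can fix the $\phi_n$ so that the Borel set
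\[
W=\{t\in\R:\text{infinitely many blocks are spread at }t\}
\]
has null complement. Define
\[
S=W\setminus\bigcup_{n=1}^{\infty}G_n,\qquad G_n=\{y\in R_n:\fract{\omega_ny+\phi_n}<2/N\}.
\]
A unit interval meets at most one $G_n$, and it is covered by $\lceil\omega_n\rceil\leq2\omega_n$ intervals of length $1/\omega_n$. Each of these meets $G_n$ in measure at most $2/(N\omega_n)$. The total is at most $4/N\leq\epsilon$, so $S$ is $(1-\epsilon)$-large.

Suppose that $xA+t\subseteq S$ with $x\neq0$. Since $0\in A$, we have $t\in W$. Choose $k$ such that the $k$th block is spread at $t$ and $xb_n+t\in R_n$ for every $n$ in that block. For these $n$,
\[
\omega_n(xb_n+t)+\phi_n=xb_{kN}+(\omega_nt+\phi_n),
\]
and the term $xb_{kN}$ does not depend on $n$. Modulo $1$, the interval $[-xb_{kN},-xb_{kN}+2/N)$ contains one of the intervals $[j/N,(j+1)/N)$. It therefore contains $\omega_nt+\phi_n$ for some $n$ in the block. For this $n$ we have $xb_n+t\in G_n$, a contradiction.
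\end{proof}

\end{document}
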